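\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{defn}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\overline{\F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Planar directions in characteristic two]{Planar directions of low-degree polynomials in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For even $q$, a polynomial $f\in\F_q[X]$ is called planar if
$f(X+b)+f(X)+bX$ permutes $\F_q$ for all $b\in\F_q^*$.  The planar
monomials of degree at most $q^{1/4}$ were classified by M\"uller and
Zieve, and the planar polynomials in this range by Bartoli and Schmidt.
We replace the hypothesis on all $b$ by a hypothesis on a single $b$:
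in the same range, $f(X+b)+f(X)+bX$ can permute $\F_q$ only if it is an
additive polynomial plus a constant.  This yields sharp bounds on the
number of such $b$, and a short proof of both earlier classifications.
Our result becomes false in degree $3q^{1/3}+1$.
\end{abstract}

\maketitle


\section{Introduction}

Let $q$ be a power of a prime $p$.  For odd $p$, Dembowski and Ostrom
\cite{DO} built projective planes from the polynomials $f\in\F_q[X]$
all of whose differences $f(X+b)-f(X)$, with $b\in\F_q^*$, permute
$\F_q$.  Zhou \cite{Zhou} found the corresponding notion for $p=2$.  In
that case put
\[
f_b(X):=f(X+b)+f(X)+bX.
\]
We call $b\in\F_q^*$ a \emph{planar direction} of $f$ if $f_b$ permutes
$\F_q$.  Then $f$ is \emph{planar} in Zhou's sense when every element of
$\F_q^*$ is a planar direction.  Such polynomials yield relative
difference sets, projective planes and codes over $\mathbb{Z}/4\mathbb{Z}$
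\cite{SZ,Zhou}.

A polynomial over $\F_q$ is \emph{affine} if each of its nonconstant
terms has degree a power of $p$.  The \emph{weight} of a nonnegative
integer is the number of ones in its binary expansion.  For $p=2$, a
polynomial is \emph{quadratic} if the degree of each of its terms has
weight at most two.  M\"uller and Zieve \cite{MZ} proved that, for even
$q$, a planar monomial of degree at most $q^{1/4}$ is affine.  This
established a conjecture of Schmidt and Zhou \cite{SZ}.  Bartoli and
Schmidt \cite{BS} extended the result from monomials to all polynomials.

Both theorems assume that all $q-1$ directions are planar.  Our main
result decides, in the same range, whether any one given direction is
planar:

\begin{thm} \label{main}
Let $q$ be a power of $2$, let $f\in\F_q[X]$ have degree $t\ge1$ where
$t^4\le q$, and let $b\in\F_q^*$.  Then $b$ is a planar direction of $f$
if and only if $f_b$ is affine and $f_b(X)+f_b(0)$ has no root in\/
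$\F_q^*$.

In particular, there exists $a\in\F_q^*$ for which $aX^t$ has at least
one planar direction if and only if $t$ has weight at most two.
\end{thm}

An affine polynomial is planar in every direction.  The next result
measures how far the remaining polynomials are from being planar.

\begin{thm} \label{count}
Let $q$ be a power of $2$, and let $f\in\F_q[X]$ be a non-affine
polynomial of degree $t$, where $t^4\le q$.
\begin{enumerate}
\item[(a)] If $f$ is not quadratic, then it has at most $t/7-1$ planar
directions.
\item[(b)] If $f$ is quadratic, then the number of elements of\/ $\F_q^*$
which are not planar directions exceeds the positive number
\[
\frac{q}{t-2}-(t-2)\sqrt{q}.
\]
\end{enumerate}
\end{thm}

The theorems of \cite{MZ} and \cite{BS} say that the number of planar
directions is less than $q-1$, so Theorem~\ref{count} contains both.
The bound in (a) is attained whenever $t/7$ is a power of $2$, and the
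main term in (b) is best possible.  We will also show that
Theorems~\ref{main} and \ref{count}(a) fail for $t=3q^{1/3}+1$ whenever
$q$ is an odd power of $8$.  Thus the best exponent in the degree
hypothesis of Theorem~\ref{main} lies between $1/4$ and $1/3$.  We have
not determined it.

The proofs in \cite{MZ} and \cite{BS} count points on a curve along
which $b$ varies, so they give no information about a prescribed $b$.
The closest earlier arguments concern monomials, and use the curve
$f_b(X)=f_b(Y)$.  Schmidt and Zhou \cite{SZ} analyze its singularities
when $t$ is odd and $b$ is suitably chosen.  The last remark in
\cite{MZ} sketches how a theorem of Lorenzini applies to it when $t$ has
weight at least three.  That approach limits the number of $b$ for which
$(f_b(X)+f_b(Y))/(X+Y)$ factors, but does not treat those values of $b$.

The only property of $f_b$ that we need is the identity
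$f_b(X+b)=f_b(X)+b^2$.  Theorem~\ref{main} is a consequence of the
following fact about permutation polynomials, which holds in every
characteristic.

\begin{thm} \label{diff}
Let $q$ be any prime power, and let $g\in\F_q[X]$ be a polynomial of
degree at most $q^{1/4}$ which permutes\/ $\F_q$.  Then the polynomials
$g(X+b)-g(X)$ with $b\in\F_q^*$ all have the same degree.  If this
degree is zero then $g$ is affine.
\end{thm}

For instance, many permutation polynomials are known of the form
$h(X^{p^k}-X)+L(X)$ with $L$ additive (see \cite{CCP} and its
references).  Taking $b=1$ shows that every non-affine one has degree
greater than $q^{1/4}$.

As in \cite{BS,MZ,SZ}, we apply Weil's bound to an absolutely
irreducible component of a plane curve, and the main task is to find a
component defined over $\F_q$.  Bartoli and Schmidt obtain theirs from a
rational branch, which they locate by an explicit sequence of blow-ups.
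We prove that a suitable branch exists without locating it, by means of
a version of Hensel's lemma for injective polynomials which allows
multiple roots.  Its proof combines the pigeonhole principle with
approximation in a maximally valued field, a technique going back to
Kaplansky \cite{Kaplansky}.  The idea of studying a permutation
polynomial over a series field at infinity occurs in Lenstra's proof of
the Carlitz--Wan conjecture \cite{CF}.


\section{The main result}

In this section $q$ is any prime power, until we come to the proof of
Theorem~\ref{main}.  Recall that an element of $\F_q[X,Y]$ is
\emph{absolutely irreducible} when it stays irreducible over an
algebraic closure $\bF_q$ of $\F_q$.  We use Weil's bound in the form
given in \cite[Cor.~2(b)]{LY} and \cite[Cor.~2.5]{AP}; see also
\cite[\S2]{MZ}.

\begin{lemma} \label{weil}
An absolutely irreducible polynomial in\/ $\F_q[X,Y]$ of degree $d$ has at
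least $q+1-(d-1)(d-2)\sqrt{q}-d$ zeroes in\/ $\F_q\times\F_q$.
\end{lemma}

This lower bound is a decreasing function of the positive integer $d$,
so it also holds when the degree is at most $d$.

\begin{defn}
Let $K$ be the field of \emph{Hahn series} $\sum_{e\in\R}c_eT^e$, where
$c_e\in\F_q$ and the set $\{e:c_e\ne0\}$ is well-ordered (see
\cite{Poonen}).  The valuation $v$ sends a nonzero series to the least
exponent occurring in it.  Write $\cO$ for the valuation ring and $\fm$
for its maximal ideal, so that $\cO/\fm=\F_q$.  For $P\in\cO[Y]$, write
$\widetilde P\in\F_q[Y]$ for the reduction of $P$ modulo $\fm$.
\end{defn}

Fix an extension of $v$ to a real-valued valuation on an algebraic
closure $\overline K$ of $K$.  The next lemma records two standard
properties of $K$.

\begin{lemma} \label{hahn}
\hfill
\begin{enumerate}
\item[(a)] If $\theta\in\overline K\setminus K$, then the function
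$x\mapsto v(x-\theta)$ attains a maximum on $K$.
\item[(b)] If an irreducible polynomial $H\in\F_q[X,Y]$ has a zero
$(x,y)\in K\times K$ with $x\notin\F_q$, then $H$ is absolutely
irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in K$ put
\begin{align*}
B_x&:=\{y\in K: v(y-\theta)\ge v(x-\theta)\}\\
&\phantom{:}=\{y\in K: v(y-x)\ge v(x-\theta)\}.
\end{align*}
By the first description, the sets $B_x$ form a chain under inclusion.
By the second, $B_x$ consists of the series which agree with $x$ in all
exponents less than $v(x-\theta)$.  These conditions on the coefficients
are therefore compatible with one another.  Let $y$ be the formal sum
which satisfies all of them and whose other coefficients are zero.  Up
to any given exponent in its support, $y$ agrees with an element of $K$,
so its support is well-ordered.  Thus $y$ lies in every $B_x$, which
proves (a).

The valuation is trivial on any finite subfield of $K$, so such a
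subfield embeds in $\cO/\fm$.  Hence $\F_q$ is algebraically closed in
$K$.  It follows that, in (b), $x$ is transcendental over $\F_q$, and
that each automorphism of $\bF_q/\F_q$ extends to an automorphism of
$K\bF_q/K$.  Up to scalars, the irreducible factors of $H$ over $\bF_q$
are distinct and conjugate over $\F_q$.  One of them vanishes at
$(x,y)$, so they all do.  But the common zeroes of two coprime
polynomials in $\bF_q[X,Y]$ have coordinates in $\bF_q$.  So there is
only one factor.
\end{proof}

The following lemma is the key step.

\begin{lemma} \label{hensel}
Suppose that $P\in\cO[Y]$ is injective on $\cO$, and that $\widetilde P$
is nonconstant.  Then $\widetilde P$ permutes\/ $\F_q$.
\end{lemma}

\begin{proof}
We prove the following assertion for every $m\ge1$.
\begin{quote}
$(*_m)$ If $P\in\cO[Y]$ is injective on $\cO$, and $\widetilde P$ is
nonzero and has a root $\alpha\in\F_q$ of multiplicity $m$, then $P$ has
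a root in $\alpha+\fm$.
\end{quote}
This suffices: if $\widetilde P$ took the same value $\gamma$ at two
elements of $\F_q$, then $P-\gamma$ would have two roots in $\cO$.

Assume that $(*_k)$ holds for $1\le k<m$, and let $P$ and $\alpha$ be as
in $(*_m)$.  After a translation we may assume that $\alpha=0$.  By the
Newton polygon, $P$ has exactly $m$ roots $\theta_1,\dots,\theta_m$ of
positive valuation in $\overline K$, counted with multiplicity.  Suppose
that none of them lies in $K$.  By Lemma~\ref{hahn}(a) we can choose
$x\in K$ and $j\le m$ for which $\rho:=v(x-\theta_j)$ is as large as
possible.  Then $\rho\ge v(\theta_1)>0$, so $x\in\fm$ and $P(x)\ne0$.
Every root $\theta$ of $P$ other than the $\theta_i$ satisfies
$v(x-\theta)\le0<\rho$.  Put
\[
R(Y):=\frac{P(x+T^\rho Y)}{P(x)}
=\prod_{\theta}\Bigl(1+\frac{T^\rho}{x-\theta}\,Y\Bigr),
\]
where $\theta$ runs over all roots of $P$, with multiplicity.  The first
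expression shows that $R$ lies in $K[Y]$ and is injective on $\cO$.  The
second shows that $R\in\cO[Y]$, and that $\deg\widetilde R$ is the
number of $\theta$ with $v(x-\theta)=\rho$.  Hence
$1\le\deg\widetilde R\le m$.

If $\widetilde R$ had a root $\beta\in\F_q$, then some factor in the
product would have positive valuation at $Y=\beta$.  This factor must
belong to a root $\theta_i$ with $v(x-\theta_i)=\rho$, so that
$v(x+T^\rho\beta-\theta_i)>\rho$, contrary to the choice of $\rho$.  Thus
$\widetilde R$ does not take the value $0$ on $\F_q$.  Since $\F_q$ is
finite, $\widetilde R$ takes the same value $\gamma$ at two distinct
elements $\beta_1,\beta_2\in\F_q$.  The multiplicities of $\beta_1$ and
$\beta_2$ as roots of $\widetilde R-\gamma$ are positive and have sum at
most $m$.  This is impossible if $m=1$.  If $m>1$ then both
multiplicities are less than $m$, so by induction $R-\gamma$ has a root
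in $\beta_1+\fm$ and a root in $\beta_2+\fm$.  This contradicts the
injectivity of $R$, and proves $(*_m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{diff}]
Let $d\ge1$ be the degree of $g$, and write
\[
g(X+Y)-g(X)=\sum_{i=0}^s A_i(Y)X^i
\]
with $A_i\in\F_q[Y]$ and $A_s\ne0$.  Setting $Y=0$ gives $A_s(0)=0$, so
$A_s$ is nonconstant.  If $s=0$ then $g(X+Y)-g(X)=g(Y)-g(0)$, so that
$g-g(0)$ is additive and $g$ is affine.  It is therefore enough to show
that $A_s$ has no root in $\F_q^*$, since then each $g(X+b)-g(X)$ with
$b\in\F_q^*$ has degree $s$.

Suppose that $A_s$ has such a root, so that $A_s$ does not permute
$\F_q$.  The polynomial
\[
P(Y):=T^s\bigl(g(T^{-1}+Y)-g(T^{-1})\bigr)=\sum_{i=0}^s A_i(Y)T^{s-i}
\]
lies in $\cO[Y]$ and has reduction $A_s$.  By Lemma~\ref{hensel}, $P$ is
not injective on $\cO$.  Hence there are distinct $x,y\in T^{-1}+\cO$
with $g(x)=g(y)$.  In particular $d\ge2$.  Let $H\in\F_q[X,Y]$ be an
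irreducible factor of $(g(X)-g(Y))/(X-Y)$ which vanishes at $(x,y)$.
Then $\deg H\le d-1$.  Since $v(x)=-1$, Lemma~\ref{hahn}(b) shows that
$H$ is absolutely irreducible.

As $g$ permutes $\F_q$, every zero of $H$ in $\F_q\times\F_q$ has the
form $(c,c)$.  As $x\ne y$, the polynomial $H$ is not a scalar multiple
of $X-Y$, so $H(X,X)\ne0$.  Thus there are at most $d-1$ such zeroes.
Now Lemma~\ref{weil} and the inequality $\sqrt q\ge d^2$ give
\[
2(d-1)>\sqrt q\,\bigl(\sqrt q-(d-2)(d-3)\bigr)\ge d^2(5d-6)\ge4d^2,
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $\deg f_b\le t$ and $f_b(X+b)+f_b(X)=b^2$.  So if $f_b$ permutes
$\F_q$, then it is affine by Theorem~\ref{diff}.  When $f_b$ is affine,
it permutes $\F_q$ exactly when the additive map
$c\mapsto f_b(c)+f_b(0)$ has trivial kernel.  This proves the first
assertion.

Now let $f=aX^t$.  By Lucas's theorem, the exponents occurring in
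$(X+b)^t+X^t$ are the sums of the proper subsets of the powers of $2$ in
the binary expansion of $t$.  If $t$ has weight at least three, then one
of these exponents has weight two, so $f_b$ is never affine.  If $t$ has
weight one, then $f_b=bX+ab^t$ permutes $\F_q$.  Finally, let $t=u+w$
where $u$ and $w$ are distinct powers of $2$.  The map
$c\mapsto(c^u+c^w)/c$ from $\F_q^*$ to $\F_q$ sends $1$ to $0$, so it
omits some value $\lambda\in\F_q^*$.  For $a=1/\lambda$, the polynomial
$f_1(X)+f_1(0)=a(X^u+X^w)+X$ has no root in $\F_q^*$, so $1$ is a planar
direction.
\end{proof}


\section{The number of planar directions}

From now on $q$ is a power of $2$.

\begin{proof}[Proof of Theorem~\ref{count}]
First assume that $f$ is not quadratic.  Let $s\le t$ be the largest
exponent of weight at least three which occurs in $f$.  The set
\[
W:=\{b\in\F_q: f(X+b)+f(X)\text{ is affine}\}
\]
is an additive group, because sums and translates of affine polynomials
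are affine.  By Theorem~\ref{main}, every planar direction lies in
$W\setminus\{0\}$.  Consider the third difference
\[
\Delta(X,Y,Z):=\sum_{i,j,k\in\{0,1\}}f(iX+jY+kZ).
\]
A term $aX^n$ of $f$ contributes to $\Delta$ those terms of $a(X+Y+Z)^n$
which involve all three variables.  By Lucas's theorem, this
contribution is nonzero exactly when $n$ has weight at least three.
Hence $\Delta$ has total degree $s$.

For $b\in W$, the polynomial $\Delta(X+b,Y,Z)+\Delta(X,Y,Z)$ is a second
difference of the affine polynomial $f(X+b)+f(X)$, so it is zero.  By
symmetry, $\Delta$ is unchanged when any one variable is translated by
an element of $W$.  The polynomials in $X$ which are invariant under
these translations are the polynomials in $L(X):=\prod_{b\in W}(X+b)$.
Applying this to each variable in turn, we find that $\Delta$ is a
linear combination of products $L(X)^iL(Y)^jL(Z)^k$.  The leading forms
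of these products are distinct monomials, each of degree divisible by
$|W|$.  Therefore $|W|$ divides $s$.  Since $|W|$ is a power of $2$, the
integer $s/|W|$ has weight at least three, so it is at least $7$.  Thus
$|W|\le t/7$, which proves (a).

Now assume that $f$ is quadratic but not affine, so that $t\ge3$.  Let
$a_n$ be the coefficient of $X^n$ in $f$, and put
\begin{align*}
B(X,Y)&:=f(X+Y)+f(X)+f(Y)+f(0)+XY\\
&\phantom{:}=XY+\sum_{u<w}a_{u+w}(X^uY^w+X^wY^u),
\end{align*}
where $u$ and $w$ run over powers of $2$.  Then $B$ is additive in each
variable, and $B(X,b)=f_b(X)+f_b(0)$.  The polynomial $G:=B/(XY)$ has
degree at most $t-2$ and satisfies $G(X,X)=1$.  An element $b\in\F_q^*$
fails to be a planar direction exactly when $G(X,b)$ has a root in
$\F_q^*$.  Let $M$ be the number of such $b$.

Let $s=u+w\ge3$ be the largest exponent of weight two occurring in $f$.
The additive polynomial $P(Y):=T^sB(T^{-1},T^{-1}Y)$ lies in $\cO[Y]$,
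and its reduction $a_s(Y^u+Y^w)$ vanishes at both $0$ and $1$.  By
Lemma~\ref{hensel}, $P$ is not injective on $\cO$, so it has a nonzero
root $y\in\cO$.  Then $G(T^{-1},T^{-1}y)=0$.  By Lemma~\ref{hahn}(b),
$G$ has an absolutely irreducible factor in $\F_q[X,Y]$.

Since $G(X,X)=1$, the polynomials $G(0,Y)$ and $G(X,b)$ with $b\in\F_q$
are nonzero, so each has at most $t-2$ roots.  Hence $G$ has at most
$2(t-2)$ zeroes on the coordinate axes, and at most $M(t-2)$ further
zeroes in $\F_q\times\F_q$.  Lemma~\ref{weil} now gives
\[
(M+2)(t-2)\ge q+1-(t-3)(t-4)\sqrt q-(t-2).
\]
Using $\sqrt q\ge t^2\ge9$, we conclude that
\[
M>\frac{q}{t-2}-(t-3)\sqrt q-3>\frac{q}{t-2}-(t-2)\sqrt q>0.\qedhere
\]
\end{proof}

\begin{remark}
To see that (a) is sharp, let $W$ be any additive subgroup of $\F_q$,
and put $f:=\prod_{b\in W}(X+b)^7$.  The degree $t=7|W|$ has weight
three, so $f$ is not quadratic.  Each of the $t/7-1$ nonzero elements
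$b\in W$ is a planar direction, since $f_b=bX$.

For (b), let $\F_Q$ be a subfield of $\F_q$, and put $f:=X^t$ with
$t=Q+1$.  Then $G=X^{Q-1}+Y^{Q-1}+1$ defines a smooth projective curve
of degree $t-2$.  Each non-planar direction accounts for $t-2$ of its
$\F_q$-rational points, because $G(X,b)$ is invariant under scaling $X$
by elements of $\F_Q^*$.  Weil's upper bound gives
$M(t-2)\le q+1+(t-3)(t-4)\sqrt q$, so that $M<q/(t-2)+(t-2)\sqrt q$.
\end{remark}

\begin{remark}
We now show that the degree hypothesis cannot be relaxed to
$t\le3q^{1/3}+1$.  Let $q=Q^3$ where $Q$ is an odd power of $2$, and put
\[
f:=X(X^Q+X)^3\qquad\text{and}\qquad g:=X+(X^Q+X)^3.
\]
Then $f$ has degree $t=3Q+1$ and is not quadratic.  For $b\in\F_Q^*$ we
have $f_b=bg$, which is not affine.  We claim that $g$ permutes $\F_q$.
Since $Q-1>t/7-1$, it follows that the conclusions of Theorems~\ref{main}
and \ref{count}(a) both fail for $f$.

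Let $\omega\in\bF_q$ be a primitive cube root of unity, and note that
$\omega\notin\F_Q$.  For $c\in\F_q$ there are unique $x,y,z\in\bF_q$
with $c^{Q^i}=x+\omega^iy+\omega^{2i}z$ for all $i\ge0$.  Explicitly,
\[
y=c+\omega^2c^Q+\omega c^{Q^2}\qquad\text{and}\qquad
z=c+\omega c^Q+\omega^2c^{Q^2}.
\]
The product $n:=yz$ is a symmetric polynomial over $\F_2$ in
$c,c^Q,c^{Q^2}$, so $n\in\F_Q$.  From
$(c^Q+c)^{Q^i}=\omega^{i+2}y+\omega^{2i+1}z$ we find that the triple
attached to $g(c)$ is
\[
(x',y',z')=\bigl(x+y^3+z^3,\ y(1+\omega^2n),\ z(1+\omega n)\bigr).
\]
Thus $y'z'=(n+1)^3+1$.  Cubing is injective on $\F_Q$, so $g(c)$
determines $n$.  As $1+\omega n$ and $1+\omega^2n$ are nonzero, $g(c)$
then determines $y$ and $z$, and hence $x$ and $c$.  This proves the
claim.  The map on $(y,z)$ used here is a twisted form of the known
permutation $Y^{Q+2}+\omega Y$ of $\F_{Q^2}$; see \cite{CK}.
\end{remark}


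\end{document}
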